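\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\uu}{\mathfrak{u}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sG}{\mathcal{G}}
\newcommand{\sU}{\mathcal{U}}
\newcommand{\sS}{\mathcal{S}}
\allowdisplaybreaks

\begin{document}

\title{Space-time fractional stochastic heat equations\\ at and beyond the critical dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider the stochastic heat equation with memory
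$$\partial^\beta_tu_t(x)=-\nu(-\Delta)^{\alpha/2}u_t(x)+I^{1-\beta}_t[\lambda u_t(x)\dot W(t,x)],\qquad x\in\R^d,$$
where $\dot W$ is space-time white noise and $d<2\alpha$. The theory of random field solutions stops at the critical dimension $d=\alpha/\beta$, which for the Laplacian on $\R^3$ means $\beta=2/3$. We construct renormalised solutions at the critical dimension, and also for $\beta$ in an interval to the right of $\alpha/d$.

At the critical dimension, three different approximations converge in law to the same one-parameter family of non-Gaussian processes. One of them consists of the exact solutions of the subcritical equations, with the growth rate of the second moment held fixed. Beyond the critical dimension the family contains a self-similar solution. For $\beta<1$ the limits take negative values even when the initial function is positive, in contrast with the critical two-dimensional stochastic heat flow. The proof of convergence uses neither a semigroup nor positivity of solutions.
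\end{abstract}

\section{Introduction and main results.}

\subsection{Background material.}
Heat conduction with thermal memory, and diffusion among deep traps, lead to heat equations whose time derivative has fractional order. Randomly forced versions were introduced in \cite{CKK,MN}. We study the one with linear multiplicative noise,
\begin{equation}\label{spde}
\partial^\beta_tu_t(x)=-\nu(-\Delta)^{\alpha/2}u_t(x)+I^{1-\beta}_t[\lambda u_t(x)\dot W(t,x)],\qquad t>0,\ x\in\R^d.
\end{equation}
Here $\nu,\lambda>0$, $\partial_t^\beta$ is the Caputo derivative, $I_t^{1-\beta}$ is the Riemann--Liouville integral and $\dot W$ is space-time white noise. The equation is read in the mild form
\begin{equation}\label{mild}
u_t(x)=G_t*u_0(x)+\lambda\int_0^t\!\int_{\R^d}G_{t-s}(x-y)u_s(y)\,W(\dd s\,\dd y).
\end{equation}
The kernel $G_t$ has Fourier transform $E_\beta(-\nu t^\beta|\xi|^\alpha)$, where $E_\beta$ is the Mittag-Leffler function.

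Foondun and Nane \cite{FN} studied \eqref{spde}, with a Lipschitz function of $u$ in front of the noise, under the condition $d<(2\wedge\beta^{-1})\alpha$. They showed that the second moment grows exponentially, at a rate of order $\lambda^{2\alpha/(\alpha-d\beta)}$. More general equations were treated in \cite{CHN}, and the exact rate was found in \cite{CGS}. All this work needs the kernel to be square integrable in space and time. When $d<2\alpha$ we have
\begin{equation}\label{L2}
\|G_t\|_2^2=C_*t^{-\beta d/\alpha},\qquad C_*:=\|G_1\|_2^2<\infty .
\end{equation}
So for $d\ge\alpha/\beta$ the first Picard iterate of \eqref{mild} already has infinite variance. As $\beta d\uparrow\alpha$, the excitation index $2\alpha/(\alpha-d\beta)$ of \cite{FN} diverges and the temporal H\"older exponent $(\alpha-d\beta)/2\alpha$ vanishes. The question we address is whether the equation still has a non-trivial solution at this barrier and behind it.

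For the classical equation in the plane, $\beta=1$ and $d=\alpha=2$, the answer is known. Bertini and Cancrini \cite{BC} found a window of logarithmically small noise levels in which the second moment has a non-trivial limit, and higher moments were obtained in \cite{CSZ19,GQT}. Caravenna, Sun and Zygouras \cite{CSZ23} then proved convergence in law for directed polymers. Their limit is a random measure, the critical $2d$ stochastic heat flow. Tsai \cite{Tsai} characterised it by axioms and obtained it from the equation with mollified noise. See \cite{DHP,Sur} for further universality results, and \cite{WY} for an analogue for the pinning model, which is related to a scalar Volterra equation. Physicists also expect a scale-invariant model slightly above the critical dimension \cite{DG,Lassig}.

The constructions in \cite{CSZ23,Tsai,WY} rest on a Markov structure and on positivity. For $\beta<1$ the kernels $G_t$ do not form a semigroup, and we will see that the limit is not positive. We know of no earlier convergence result for \eqref{spde} with $\beta<1$ and $d\geq\alpha/\beta$. The recent work \cite{ZY} on singular equations with fractional memory concerns a different regime: its multiplicative noise is a spatial white noise on the two-dimensional torus.

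The plan is as follows. After stating the results, we prove the second and fourth moment estimates in Section 2. Convergence is proved in Section 3, and the properties of the limit in Section 4. The letters $c,C$ denote positive constants which may change from line to line. We write $\|\cdot\|_p$ for the norm of $L^p(\R^d)$ and $\sS$ for the Schwartz space.

\subsection{Statement of main results.}

\begin{assumption}\label{ass}
The parameters satisfy $0<\alpha\le2$, $0<\beta\le1$ and $\alpha/\beta\le d<2\alpha$. The initial function $u_0$ is non-random, bounded and measurable.
\end{assumption}

This assumption is in force throughout. It implies $d\le3$ and $\beta>1/2$. We set
$$\theta:=\beta d/\alpha,\qquad \rho:=\theta-1\ge0 .$$
The critical case $\rho=0$ consists of $\alpha=\beta d$ with $\beta\in(\frac12,1]$ for $d=1,2$, and with $\beta\in(\frac12,\frac23]$ for $d=3$.

We approximate \eqref{mild} by equations of the form
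\begin{equation}\label{approx}
u^n_t(x)=G^n_t*u_0(x)+\lambda_n\int_0^t\!\int_{\R^d}G^n_{t-s}(x-y)u^n_s(y)\,F_n(\dd s\,\dd y).
\end{equation}
The Gaussian noise $F_n$ is white in time, and its spatial covariance is a probability measure $R_n$. Fix an even probability density $\psi\in C_c^\infty(\R^d)$, put $\psi_\epsilon(x)=\epsilon^{-d}\psi(x/\epsilon)$, and let $\epsilon_n\to0$.

\begin{definition}\label{schemes}
We consider three schemes.
\begin{itemize}
\item[(S)] \emph{Smoothed forcing}, for $\rho\ge0$: $G^n_t=G_t*\psi_{\epsilon_n}$ and $R_n=\delta_0$.
\item[(W)] \emph{Subcritical white noise equations}, for $\rho=0$: $G^n$ is the kernel of \eqref{spde} with $\beta$ replaced by $\beta_n<\beta$, where $\beta_n\to\beta$, and $R_n=\delta_0$.
\item[(C)] \emph{Colored noise}, for $\rho=0$: $G^n=G$, and $R_n$ has density $\psi_{\epsilon_n}*\psi_{\epsilon_n}$.
\end{itemize}
A scheme is \emph{tuned to} $\kappa\in\R$ if
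\begin{equation}\label{tuning}
\lambda_n^{-2}=\int_0^\infty e^{-t}\|G^n_t*R_n\|_2^2\,\dd t-C_*\kappa+o(1).
\end{equation}
\end{definition}

In each scheme Picard iteration gives a unique random field solution of \eqref{approx}. The integral in \eqref{tuning} tends to infinity, so $\lambda_n\to0$. We write $u^n_t(\phi)=\int u^n_t(x)\phi(x)\,\dd x$.

\begin{theorem}\label{thm:critical}
Suppose that $d=\alpha/\beta$, and let $\kappa\in\R$. There is a process $\{\uu_t(\phi):t\ge0,\ \phi\in\sS\}$, continuous in $t$ and linear in $\phi$, with the following property. For each of the schemes {\rm(S)}, {\rm(W)} and {\rm(C)} tuned to $\kappa$, and all $\phi_1,\dots,\phi_k\in\sS$,
\begin{equation}\label{conv}
\big(u^n_\cdot(\phi_1),\dots,u^n_\cdot(\phi_k)\big)\Longrightarrow\big(\uu_\cdot(\phi_1),\dots,\uu_\cdot(\phi_k)\big)\quad\text{in }C([0,\infty);\R^k).
\end{equation}
All joint moments converge. The law of $\uu$ depends only on $\alpha,\beta,d,\nu,u_0$ and $\kappa$.
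\end{theorem}

\begin{remark}
Scheme (W) involves no regularisation: $u^n$ is the solution studied in \cite{MN,FN}. For $u_0\equiv1$ its second moment has Lyapunov exponent
$$\mu_n=\big(\lambda_n^2\|G^n_1\|_2^2\,\Gamma(a_n)\big)^{1/a_n},\qquad a_n=1-\beta_nd/\alpha;$$
see \cite[Theorem 1.1]{CGS}. Condition \eqref{tuning} says exactly that $\mu_n\to e^\kappa$. Thus the solutions converge at the critical dimension as soon as their growth rates converge to a positive number.

For $\beta=1$, $d=\alpha=2$ and compactly supported data, scheme (C) converges to the critical $2d$ stochastic heat flow by \cite{Tsai}. That flow is therefore also the limit of the time-fractional solutions in the plane as $\beta_n\uparrow1$.
\end{remark}

The next theorem shows that the critical dimension is not the end of the theory.

\begin{theorem}\label{thm:super}
There is $\rho_0=\rho_0(\alpha,d,\nu,\psi)>0$ with the following property. If $0<\rho<\rho_0$ and $\kappa\in\R$, then scheme {\rm(S)} tuned to $\kappa$ converges as in \eqref{conv} to a process $\uu$. Joint moments up to order three converge. The law of $\uu$ does not depend on the sequence $(\epsilon_n,\lambda_n)$, and it is the same for all $\psi$ for which $\rho<\rho_0$.
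\end{theorem}

For the Laplacian on $\R^3$, the range $\beta<2/3$ of \cite{FN} is thus extended to $\beta<\beta_1$ for some $\beta_1>2/3$. To describe the limit, put
\begin{equation}\label{Phi}
\Phi(z,\xi):=\int_0^\infty\!\!\int_{\R^d}\big(e^{-t}-e^{-zt}\cos(\xi\cdot x)\big)G_t(x)^2\,\dd x\,\dd t-C_*\kappa .
\end{equation}
By \eqref{L2}, $\Phi(z,0)=C_*(\log z-\kappa)$ if $\rho=0$, and $\Phi(z,0)=C_*\big(\Gamma(1-\rho)(z^\rho-1)/\rho-\kappa\big)$ if $\rho>0$. We will see that for large $z$ the function $1/\Phi$ is the transform $\int e^{-z\ell+i\xi\cdot x}\,U(\dd\ell,\dd x)$ of a measure $U$ on $[0,\infty)\times\R^d$. We also write
\begin{equation}\label{wg}
w(s,y):=G_s*u_0(y),\qquad g_{t,\phi}(s,y):=\one_{\{s<t\}}\,G_{t-s}*\phi(y).
\end{equation}

\begin{assumption}\label{positive}
The functions $u_0$ and $\phi\in\sS$ are non-negative, and neither vanishes almost everywhere.
\end{assumption}

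\begin{theorem}\label{thm:properties}
Let $\uu$ be the limit in Theorem \ref{thm:critical} or Theorem \ref{thm:super}.
\begin{enumerate}
\item[(a)] We have $\E\uu_t(\phi)=\int(G_t*u_0)\phi\,\dd x$, and the covariance of $\uu_t(\phi)$ and $\uu_{t'}(\phi')$ is
$$\int_0^\infty\!\dd a\int_{\R^d}\dd y\int w(a,y-x)^2\,(g_{t,\phi}\,g_{t',\phi'})(a+\ell,y)\,U(\dd\ell,\dd x).$$
\item[(b)] Under Assumption \ref{positive}, $\uu_t(\phi)$ has a strictly positive third central moment for each $t>0$. In particular it is neither deterministic nor Gaussian.
\item[(c)] Let $\rho>0$, $u_0\equiv1$ and $\kappa=-\Gamma(1-\rho)/\rho$. Then $\uu$ is self-similar: for every $h>0$ the process $\{\uu_{ht}(\phi_h)\}$ has the law of $\{\uu_t(\phi)\}$, where $\phi_h(x)=h^{-\theta}\phi(h^{-\beta/\alpha}x)$.
\end{enumerate}
\end{theorem}

The last theorem shows that memory changes the nature of the limit.

\begin{theorem}\label{thm:sign}
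Let $\uu$ be as above, with $\beta<1$. Under Assumption \ref{positive},
$$\PP\big(\uu_t(\phi)<-M\big)>0\qquad\text{for all }t>0\text{ and }M>0 .$$
Hence $\uu_t$ is not a non-negative random measure.
\end{theorem}

\begin{remark}
We treat only the linear equation, and we say nothing about $d\ge2\alpha$. The number $\rho_0$ given by our proof is small, and we do not know the true range of $\rho$.
\end{remark}

We now indicate the method and its sources. Convergence comes from a Lindeberg exchange. This idea was brought to the subject in \cite{CSZ23}, and we follow Tsai \cite{Tsai} in exchanging whole time blocks and controlling the error by a fourth moment. Here, however, the solution does not factorise over time blocks. We therefore exchange two approximations directly inside the chaos expansion, after separating the blocks by short intervals without noise.

The main estimate is Proposition \ref{prop:four}. It replaces the operator bounds for the delta-Bose gas used in \cite{GQT,Tsai}, and it needs only the $L^2$ norms of the kernels. Its starting point, integrating out collisions one at a time, goes back to the moment computations in \cite{CSZ19,CZ}. The smoothing in scheme (S) is the one used in \cite{DGr}. Behind Theorem \ref{thm:sign} lies an observation of Henry, Langlands and Wearne \cite{HLW}: adding linear killing to a deterministic subdiffusion equation can produce negative solutions.

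\section{Preliminaries.}
From now on $\rho\le1/100$, every scheme is tuned to $\kappa$, and $T\ge1$ is a fixed time horizon. Constants may depend on $T$.

We first collect properties of the kernel from \cite[Section 2]{FN}. The function $G_t(x)=t^{-\theta}G_1(t^{-\beta/\alpha}x)$ is a mixture of stable densities. It is therefore a strictly positive, radially non-increasing probability density. The function $x\mapsto E_\beta(-x)$ is completely monotone and is at most $1/(1+x)$.

Since $d<2\alpha$, dominated convergence shows that $(\beta,t)\mapsto G_t$ is continuous into $L^2$. By Scheff\'e's lemma it is also continuous into $L^1$. Hence in each scheme
\begin{equation}\label{Gconv}
G^n_t\to G_t\quad\text{in }L^1\text{ and in }L^2,\text{ locally uniformly in }t>0 .
\end{equation}
In scheme (S) put $\tau_n=(C_*\epsilon_n^d/\|\psi\|_2^2)^{1/\theta}$, and in the other schemes put $\tau_n=0$. For large $n$ and $0<t\le T$,
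\begin{equation}\label{Gbounds}
\|G^n_t\|_2^2\le2C_*(t\vee\tau_n)^{-\theta},\qquad\big\||x|^{1/4}G^n_t\big\|_2\le Ct^{1/16-\theta/2}.
\end{equation}
The first bound follows from \eqref{L2} and $\|G_t*\psi_\epsilon\|_2\le\|\psi_\epsilon\|_2$. For the second, monotonicity gives $G_1(x)\le C|x|^{-d}$, so $\||x|^{1/4}G_1\|_2$ is bounded uniformly in $\beta$. We then use scaling and $\beta/\alpha\ge1/3$. In scheme (S) the convolution adds at most $C\epsilon_n^{1/4}\|G^n_t\|_2$, and $\epsilon_n=C\tau_n^{\beta/\alpha}$.

For functions $w,g$ on $[0,T]\times\R^d$, extended by zero, let $\|w\|_\infty=\sup|w|$ and $\|g\|_*=\sup_s\|g(s,\cdot)\|_2$. Define
\begin{equation}\label{X}
X_n(w,g):=\sum_{k\ge1}\ \int\limits_{0<s_1<\dots<s_k<T}\!\!\! w(s_1,y_1)\prod_{i=1}^{k-1}G^n_{s_{i+1}-s_i}(y_{i+1}-y_i)\,g(s_k,y_k)\prod_{i=1}^k\lambda_nF_n(\dd s_i\,\dd y_i).
\end{equation}
Let $w^n$ and $g^n_{t,\phi}$ be given by \eqref{wg} with $G^n$ in place of $G$. Iterating \eqref{approx}, we obtain
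\begin{equation}\label{uX}
u^n_t(\phi)=\int(G^n_t*u_0)\phi\,\dd x+X_n(w^n,g^n_{t,\phi})\qquad\text{for }t\le T.
\end{equation}

Second moments are described by a renewal measure. For $k\ge0$, take the image of
$$\lambda_n^{2k+2}R_n(\dd r_0)\prod_{i=1}^kG^n_{t_i}(x_i)\,G^n_{t_i}(x_i-r_i+r_{i-1})\,\dd t_i\,\dd x_i\,R_n(\dd r_i)$$
under the map $(\ell,x,r,r')=(\sum t_i,\sum x_i,r_0,r_k)$. Let $\sU_n$ be the sum of these images over $k$, and let $U_n$ be its $(\ell,x)$-marginal. We write $U_n[0,s]=U_n([0,s]\times\R^d)$, $\hat U_n(z,\xi)=\int e^{-z\ell+i\xi\cdot x}\dd U_n$ and $\hat U_n(z)=\hat U_n(z,0)$. The It\^o isometry gives
\begin{equation}\label{iso}
\E[X_n(w,g)X_n(w',g')]=\int\dd a\,\dd y\int w(a,y-x)\,w'(a,y-x-r)\,g(a+\ell,y)\,g'(a+\ell,y-r')\,\dd\sU_n .
\end{equation}
By the Cauchy--Schwarz inequality in $y$,
\begin{equation}\label{two}
\E X_n(w,g)^2\le U_n[0,T]\,\min\Big\{\|g\|_*^2\int_0^T\|w(a,\cdot)\|_\infty^2\,\dd a,\ \ \|w\|_\infty^2\,\|g\|^2_{L^2([0,T]\times\R^d)}\Big\}.
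\end{equation}
The same proof applies when $w$ takes values in a Hilbert space, with absolute values replaced by norms.

\begin{lemma}\label{lem:U}
If $\Phi(z,0)>0$, then $\hat U_n(z,\xi)\to1/\Phi(z,\xi)$ for every $\xi$. Consequently there is a measure $U$ with transform $\hat U=1/\Phi$, and $e^{-z\ell}U_n\to e^{-z\ell}U$ weakly for every such $z$. In particular $U_n[0,T]\le C$ for large $n$.
\end{lemma}

\begin{proof}
Let $T_{n,z,\xi}$ be the operator on $L^2(R_n)$ with kernel
$$\int_0^\infty\!\!\int e^{-zt+i\xi\cdot x}G^n_t(x)G^n_t(x-r'+r)\,\dd x\,\dd t .$$
Then $\hat U_n(z,\xi)=\sum_{k\ge0}\lambda_n^{2k+2}\langle1,T_{n,z,\xi}^k1\rangle$, and the integral in \eqref{tuning} equals $\langle1,T_{n,1,0}1\rangle$.

For $t\le1$ we have $|e^{-t}-e^{-zt+i\xi\cdot x}|\le C(t+|x|^{1/4})$. By \eqref{Gbounds}, the $\dd t$-integrand in the kernel of $T_{n,1,0}-T_{n,z,\xi}$ is therefore at most $Ct^{1/16-\theta}$, which is integrable at $0$. For $t\ge1$ it decays exponentially. By \eqref{Gconv} and dominated convergence, this kernel converges to $\Phi(z,\xi)+C_*\kappa$, uniformly for $r,r'$ in the support of $R_n$. Hence
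\begin{equation}\label{diag}
\lambda_n^{-2}-\langle1,T_{n,z,\xi}1\rangle\to\Phi(z,\xi)\ge\Phi(z,0)>0 .
\end{equation}
In schemes (S) and (W) the space $L^2(R_n)$ is one-dimensional, and summing the geometric series gives the first claim.

In scheme (C) the kernel of $T_{n,1,0}$ is $k(r'-r)$, where
$$k(r)=\int_0^\infty e^{-t}\,\Gamma_1(t^{-1/d}r)\,\frac{\dd t}{t},\qquad\Gamma_1:=G_1*G_1 .$$
The function $\Gamma_1$ is radial and integrable, and $\Gamma_1(0)=C_*$. It is H\"older continuous, because its Fourier transform is $O(|\xi|^{-2\alpha})$ and $d<2\alpha$. Splitting the integral at $t=|r|^d$ gives $k(r)=C_*d\log(1/|r|)+O(1)$ for $|r|\le1$.

Let $\Pi$ be the projection onto constants and $L_n=C_*d\log(1/\epsilon_n)$. Since $\log(|r'-r|/\epsilon_n)$ is bounded in $L^2(R_n\otimes R_n)$, the operators $T_{n,1,0}-L_n\Pi$ are uniformly bounded. Thus
$$\lambda_n^{-2}-T_{n,z,\xi}=L_n(I-\Pi)+M_n,\qquad\|M_n\|\le C,\qquad\langle1,M_n1\rangle\to\Phi(z,\xi).$$
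For large $n$, the Schur complement of the block $I-\Pi$ is $\langle1,M_n1\rangle+O(1/L_n)$. Taking $\xi=0$, we see that $\lambda_n^{-2}-T_{n,z,0}$ is positive definite. As $T_{n,z,0}\ge0$, this gives $\lambda_n^2\|T_{n,z,0}\|<1$. The kernel of $T_{n,z,\xi}$ is dominated by that of $T_{n,z,0}$, so the series converges for every $\xi$, and
$$\hat U_n(z,\xi)=\langle1,(\lambda_n^{-2}-T_{n,z,\xi})^{-1}1\rangle\to1/\Phi(z,\xi).$$
Finally, $\Phi$ is continuous, so the continuity theorem for Laplace--Fourier transforms gives the weak convergence.
\end{proof}

The next lemma is the place where $\rho$ has to be small.

\begin{lemma}\label{lem:small}
There is $\rho_0=\rho_0(\alpha,d,\nu,\psi)\in(0,1/100]$ such that if $\rho<\rho_0$, then for some $z_0$ and all large $n$,
\begin{equation}\label{small}
C_*\hat U_n(z)\le10^{-3}\,(z^{-1}\vee\tau_n)^\rho\qquad\text{for all }z\ge z_0 .
\end{equation}
If $\rho=0$, the number $10^{-3}$ may be replaced by any positive number.
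\end{lemma}

\begin{proof}
If $\rho=0$, then $C_*\hat U_n(z)\le C_*\hat U_n(z_0)\to1/(\log z_0-\kappa)$, and we take $z_0$ large.

Let $\rho>0$, so that the scheme is (S). By scaling, $\|G^n_t\|_2^2=t^{-\theta}\|G_1*\psi_{\epsilon_nt^{-\beta/\alpha}}\|_2^2$. The functions $G_1$, for $\beta\in[\alpha/d,1]$, form a compact subset of $L^2$. So there is $K\ge2$, independent of $\beta$, such that $\|G^n_t\|_2^2\ge C_*t^{-\theta}/2$ for $t\ge K\tau_n$.

Let $z\geq1$ and $s=K(z^{-1}\vee\tau_n)$. On $[s,1/2]$ we have $e^{-t}-e^{-zt}\ge1/3$. Hence, for large $z$ and $n$,
$$\frac1{\hat U_n(z)}\ge\int_0^\infty(e^{-t}-e^{-zt})\|G^n_t\|_2^2\,\dd t-C_*(|\kappa|+1)\ge\frac{C_*(s^{-\rho}-2^\rho)}{6\rho}-C_*(|\kappa|+1)\ge\frac{C_*s^{-\rho}}{12\rho}.$$
It suffices to choose $\rho_0$ so that $12\rho_0K^{\rho_0}\le10^{-3}$.
\end{proof}

From now on $\rho<\rho_0$. We need a fourth moment bound for \eqref{X}, and also for mixtures of two approximations.

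Let $n$ and $n'$ be indices, possibly of different schemes. Let $s_*\in[0,T]$, and let $\eta\in(0,1/2]$ satisfy $\eta\ge\tau_n\vee\tau_{n'}$. A \emph{mixed series} is defined as in \eqref{X}, using $\lambda_nF_n$ on $[0,s_*]$, no noise on $(s_*,s_*+\eta]$, and an independent $\lambda_{n'}F_{n'}$ afterwards. The kernel leaving a point $(s_i,y_i)$ is $G^n$ if $s_i\le s_*$, and $G^{n'}$ otherwise. We call \eqref{X} itself a \emph{pure series}. In both cases we allow the noise to be switched off on a further non-random set of times.

For such a series $X$ and an interval $J$, let $X^J$ be the part of the series in which at least one $s_i$ belongs to $J$. Thus $X-X^J$ is the conditional expectation of $X$ given the noise outside $J$.

\begin{proposition}\label{prop:four}
For all large $n,n'$ and every interval $J\subset[0,T]$,
$$\E(X^J)^4\le C\Lambda\,|J|^{7/5}\,\|w\|_\infty^4\|g\|_*^4 .$$
Here $\Lambda=1$ for a pure series and $\Lambda=\eta^{-2\rho}\log(T/\eta)$ for a mixed one. The constant does not depend on $n,n',s_*,\eta$ or $J$.
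\end{proposition}

\begin{proof}
Assume $\|w\|_\infty=\|g\|_*=1$. By Fatou's lemma, it is enough to bound the fourth moments of the partial sums. We expand these by Wick's formula \cite{Janson}, take absolute values, and restore any noise that was switched off outside $(s_*,s_*+\eta]$.

\emph{Step 1: diagrams.} Call the four copies of the series \emph{lines}. A term in Wick's formula is a time-ordered sequence of \emph{collisions}. Each collision identifies the times of two points on different lines, and is labelled by that pair of lines. A maximal run of consecutive collisions with the same label is called a \emph{bubble}.

Suppose there are $m$ bubbles. Let the $i$-th one occupy $[a_i,b_i]$, and put
$$\ell_i=b_i-a_i,\qquad v_i=a_{i+1}-b_i\quad(i<m),\qquad v_m=T .$$
Consecutive bubbles have different labels, so there are at most $6\cdot5^{m-1}$ sequences of labels. Summing over the collisions inside a bubble produces the measure $\sU_n$ or $\sU_{n'}$. The only exception is a bubble which straddles $(s_*,s_*+\eta]$, and there is at most one of these. There are at most $2m+1$ ways to assign the types $n$, $n'$ and ``straddling'' to the bubbles.

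All four lines have a collision in $J$, so the collisions in $J$ carry at least two labels. Hence $m\ge2$, and there is an index $q<m$ such that
\begin{equation}\label{pivot}
b_q\in J\qquad\text{and}\qquad v_q\le|J| .
\end{equation}

\emph{Step 2: the space variables.} Two factors leave the last collision of each bubble. Each of them is either a kernel leading to a later bubble, or a terminal factor $g$. Bound the four factors $w$ by $1$. The space variables of the first bubble then occur only in its own measure and in its two outgoing factors.

Integrate over the position of its last collision and apply the Cauchy--Schwarz inequality. This replaces the outgoing factors by their $L^2$ norms, uniformly in the positions of all later bubbles. What remains of the bubble is the $\ell$-marginal of $U_n$ or $U_{n'}$. Repeat this for the second bubble, and so on. A straddling bubble is treated as two bubbles joined by two kernels across a gap $v\ge\eta$. By \eqref{Gbounds}, the total mass of its duration is at most
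\begin{equation}\label{straddle}
U_n[0,T]\,U_{n'}[0,T]\int_\eta^T2C_*v^{-\theta}\,\dd v\le C\eta^{-\rho}\log(T/\eta).
\end{equation}

Let $i<m$. One of the two lines of bubble $i$ does not take part in bubble $i+1$. Its outgoing factor is either terminal or spans a time of at least $v_i+\ell_{i+1}+v_{i+1}$. By \eqref{Gbounds}, the product of the two outgoing norms of bubble $i$ is at most
\begin{equation}\label{out}
2C_*\,v_i^{-\theta/2}\big((v_i+\ell_{i+1}+v_{i+1})\vee\tau\big)^{-\theta/2}.
\end{equation}
Here $\tau$ is $\tau_n$ or $\tau_{n'}$ according to the type of bubble $i+1$, and $\tau=0$ if that bubble straddles. If the type changes between the two bubbles, \eqref{out} remains valid because $v_i\ge\eta\ge\tau$. Terminal factors have norm at most $1$, so they obey the same bound up to a constant. There are only four of them, and they contribute a factor $C$ in total.

\emph{Step 3: the durations.} With all $\ell_i$ and $v_i$ fixed, the first condition in \eqref{pivot} confines $a_1$ to an interval of length $|J|$. We integrate over $a_1$ and then drop all constraints except $v_1\le T$ and $v_q\le|J|$, after inserting the factor $e^{z_0T}\prod_ie^{-z_0\ell_i}\ge1$.

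Let $\tilde U$ be the $\ell$-marginal of $e^{-z_0\ell}U_n$. By \eqref{small},
$$\tilde U[0,r]\le e\,\hat U_n(z_0+1/r)\le10^{-3}e\,C_*^{-1}r^\rho\qquad\text{for }r\ge\tau_n,\ r>0 .$$
Therefore, for $s>0$,
$$\int\big((s+\ell)\vee\tau_n\big)^{-\theta/2}\,\tilde U(\dd\ell)\le\frac\theta2\int_{s\vee\tau_n}^\infty\tilde U[0,r]\,r^{-\theta/2-1}\,\dd r\le\frac{3\cdot10^{-3}}{C_*}\,s^{-(1-\rho)/2}.$$
The same holds for $n'$. So integrating \eqref{out} over $\ell_{i+1}$ gives at most $6\cdot10^{-3}\,k(v_i,v_{i+1})$, where
$$k(v,v'):=v^{-(1+\rho)/2}(v+v')^{-(1-\rho)/2}.$$
For a straddling bubble we have $\ell\ge\eta$, and so $(s+\ell)^{-\theta/2}\le\eta^{-\rho}s^{-(1-\rho)/2}$. By \eqref{straddle}, the number $6\cdot10^{-3}$ is then replaced by $C\Lambda$. The integral over $\ell_1$ is at most $C$, or $C\Lambda$ if the first bubble is the straddling one.

\emph{Step 4: the gaps.} For $0<a<(1-\rho)/2$,
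$$\int_0^\infty v^{-a}k(v,v')\,\dd v=\mathrm B\Big(\frac{1-\rho}2-a,\ a\Big)\,(v')^{-a}.$$
Since $\mathrm B(x,y)\le1/x+1/y$, this beta function is at most $25$ for $a=1/20$ and for $a=9/20$. Bound the two remaining constraints by $(T/v_1)^{1/20}$ and $(|J|/v_q)^{2/5}$. Then integrate over $v_1,\dots,v_{m-1}$ in this order, using $a=1/20$ before the index $q$ and $a=9/20$ from $q$ on. As $v_m=T$, the result is at most $25^{m-1}(|J|/T)^{2/5}$.

Summing over $q$, the types, the labels and $m$, we obtain
$$\E(X^J)^4\le C\Lambda|J|^{7/5}\sum_{m\ge2}m^2\,\big(5\cdot6\cdot10^{-3}\cdot25\big)^{m}.$$
The ratio in this series is $3/4$, so it converges.
\end{proof}

\begin{remark}\label{rem:p}
Taking $J=[0,T]$ gives $\E X_n(w,g)^4\le C\|w\|_\infty^4\|g\|_*^4$. With an even number $p\ge4$ of lines, the proof is the same, except that $5$ becomes $\binom p2-1$. If $\rho=0$, the last sentence of Lemma \ref{lem:small} compensates for this. Hence in the critical case $\limsup_n\E X_n(w,g)^p\le C_p\|w\|_\infty^p\|g\|_*^p$ for every even $p$.
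\end{remark}

\section{Proofs of convergence.}

\subsection{Comparison of two approximations.}

\begin{proposition}\label{prop:cauchy}
Let $w$ be as in \eqref{wg}, let $g\in C_c([0,T]\times\R^d)$, and let $f$ be bounded with three bounded derivatives. Then
$$\E f(X_n(w,g))-\E f(X_{n'}(w,g))\to0\qquad\text{as }n,n'\to\infty .$$
The two indices may refer to different schemes.
\end{proposition}

\begin{proof}
Let $N$ be large, and put $\delta=T/N$ and $\eta=\delta^2$. Define the \emph{blocks} $I_j=((j-1)\delta+\eta,\,j\delta]$ for $1\le j\le N$. Their complement consists of $N$ \emph{gaps} of length $\eta$. We first let $n,n'\to\infty$, and then let $N\to\infty$.

\emph{Step 1: removing the noise in the gaps.} Switching off the noise in the gaps removes those terms of $X_n$ which visit a gap. By the isometry and Proposition \ref{prop:four}, the removed part has second moment at most
$$\sum_{J\text{ a gap}}\E(X_n^J)^2\le CN\eta^{7/10}\le C\delta^{2/5}.$$
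The same holds for $n'$. Let $X^{(j)}$ be the mixed series which uses approximation $n$ on $I_1,\dots,I_j$, approximation $n'$ on the other blocks, and no noise in the gaps. It remains to compare $X^{(N)}$ with $X^{(0)}$.

\emph{Step 2: exchanging one block.} Fix $j$, and let $\sG$ be generated by the noise in the blocks other than $I_j$. The terms which avoid $I_j$ are the same in $X^{(j)}$ and in $X^{(j-1)}$. Hence
$$X^{(j)}=Y+D,\qquad X^{(j-1)}=Y+D',$$
where $Y$ is $\sG$-measurable and $\E[D|\sG]=\E[D'|\sG]=0$. Since $\rho\le1/100$, Proposition \ref{prop:four} bounds $\E D^4$ and $\E D'^4$ by $C\delta^{34/25}\log(1/\delta)$. Taylor's formula and H\"older's inequality give
\begin{equation}\label{taylor}
\big|\E f(X^{(j)})-\E f(X^{(j-1)})\big|\le C\,\E\big|\E[D^2|\sG]-\E[D'^2|\sG]\big|+C\delta^{51/50}\log(1/\delta).
\end{equation}

\emph{Step 3: the conditional variances.} We show that the first term on the right of \eqref{taylor} tends to $0$ as $n,n'\to\infty$. In this step constants may depend on $\delta$.

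Let $X^-$ be the series of approximation $n$ restricted to the blocks before $I_j$. Let $X^+$ be the series of approximation $n'$ restricted to the blocks after $I_j$. For $a,b\in I_j$ put
$$A^n(a,y)=w(a,y)+X^-\big(w,\,G^n_{a-\cdot}(y-\cdot)\big),\qquad B^n(b,y)=g(b,y)+X^+\big(G^n_{\cdot-b}(\cdot-y),\,g\big).$$
Define $B^{n'}$ by replacing the displayed kernel with $G^{n'}$, and define $A$ and $B$ by replacing it with $G$. The fields $A^n,A$ are independent of $B^n,B^{n'},B$. Split each term of $D$ and $D'$ at its first and last point in $I_j$. This shows that, conditionally on $\sG$,
$$D=X_n(A^n\one_{I_j},B^n\one_{I_j}),\qquad D'=X_{n'}(A^n\one_{I_j},B^{n'}\one_{I_j}).$$

Because of the gaps, the displayed kernels are evaluated only at times in $[\eta,T]$. On $[\eta,T]\times\R^d$ the map $(t,y)\mapsto G_t(\cdot-y)\in L^2$ is bounded and uniformly continuous, and so is $w$. Regard $A(a,y)$ as an element of $L^2(\Omega)$, and $B(b,\cdot)$ as an element of $L^2(\Omega\times\R^d)$. We apply \eqref{two}, in its Hilbert space form in the case of $B$. Together with \eqref{Gconv}, it gives two facts in these norms.
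\begin{enumerate}
\item[(i)] The maps $(a,y)\mapsto A(a,y)$ and $(b,r)\mapsto B(b,\cdot-r)$ are bounded and uniformly continuous on $I_j\times\R^d$. The bound and the modulus of continuity do not depend on $n,n'$.
\item[(ii)] The differences $A^n-A$, $B^n-B$ and $B^{n'}-B$ tend to $0$ uniformly.
\end{enumerate}

Define the random function
$$H(\ell,x)=\int\one_{\{a,\,a+\ell\in I_j\}}\int A(a,y-x)^2B(a+\ell,y)^2\,\dd y\,\dd a .$$
Compute the conditional variances by \eqref{iso}. By (ii) and independence, we may replace $A^n,B^n,B^{n'}$ by $A,B,B$, with an error that tends to $0$ in $L^1(\Omega)$. The supports of $R_n$ and $R_{n'}$ shrink to the origin, so by (i) we may also set $r=r'=0$. Thus
$$\E\big|\E[D^2|\sG]-\E[D'^2|\sG]\big|\le\E\Big|\int H\,\dd(U_n-U_{n'})\Big|+o(1)=\sup_{\zeta}\Big|\int\E[\zeta H]\,\dd(U_n-U_{n'})\Big|+o(1).$$
The supremum is over all random variables with $|\zeta|\le1$.

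By (i) and independence, the functions $(\ell,x)\mapsto\E[\zeta H(\ell,x)]$ are uniformly bounded and equicontinuous, as $\zeta$, $n$ and $n'$ vary. They vanish for $\ell\ge\delta$. Weak convergence of finite measures is uniform over such a family \cite{Rao}. By Lemma \ref{lem:U}, both $U_n$ and $U_{n'}$ converge to $U$, so the supremum tends to $0$.

Summing \eqref{taylor} over $j$ and using Step 1, we get
$$\limsup_{n,n'\to\infty}\big|\E f(X_n(w,g))-\E f(X_{n'}(w,g))\big|\le C\delta^{1/5}+C\delta^{1/50}\log(1/\delta).$$
The constant here does not depend on $\delta$, and we let $\delta\to0$.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:critical} and \ref{thm:super}.}
\begin{proof}
We begin with the means in \eqref{uX}. The map $x\mapsto\int u_0(y)\phi(y+x)\,\dd y$ is bounded and uniformly continuous. By scaling and \eqref{Gconv}, the means therefore converge to $\int(G_t*u_0)\phi\,\dd x$, uniformly on $[0,T]$.

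A linear combination of the centred variables $u^n_{t_i}(\phi_i)-\E u^n_{t_i}(\phi_i)$ equals $X_n(w^n,g^n)$, where $g^n=\sum_ic_ig^n_{t_i,\phi_i}$. Let $g=\sum_ic_ig_{t_i,\phi_i}$. By \eqref{Gconv}, \eqref{two} and dominated convergence,
\begin{equation}\label{replace}
\E\big(X_n(w^n,g^n)-X_n(w,g)\big)^2\to0 .
\end{equation}
By \eqref{two} again, approximating $g$ in $L^2$ by functions in $C_c$ approximates $X_n(w,g)$ in $L^2(\Omega)$, uniformly for large $n$. Proposition \ref{prop:cauchy} now shows that the characteristic functions of $X_n(w^n,g^n)$ form a Cauchy sequence at each point, with the same limit for all schemes. The second moments are bounded, so the laws converge. By the Cram\'er--Wold device, the finite-dimensional distributions converge to a limit which does not depend on the scheme. Moments converge as stated, by Remark \ref{rem:p} and uniform integrability.

It remains to prove tightness. For $t<t'\le T$, split $g^n_{t',\phi}-g^n_{t,\phi}=g_1+g_2$, where $g_1$ is the part supported in $J=[t,t')$. Then $X_n(w^n,g_1)=X_n(w^n,g_1)^J$ and $\|g_1\|_*\le\|\phi\|_2$. By Proposition \ref{prop:four}, this term has fourth moment at most $C(t'-t)^{7/5}$.

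The function $E_\beta(-\cdot)$ is Lipschitz on $[0,\infty)$ with constant $1/\Gamma(1+\beta)$, and the order of the time derivative exceeds $1/2$ for large $n$. Plancherel's theorem therefore gives
$$\|g_2\|_*\le C(t'-t)^{1/2}\,\|(-\Delta)^{\alpha/2}\phi\|_2 .$$
So $X_n(w^n,g_2)$ has fourth moment at most $C(t'-t)^2$. Kolmogorov's criterion gives continuous versions and tightness in $C([0,T])$. Since $T$ is arbitrary, \eqref{conv} follows.
\end{proof}

\begin{remark}
Suppose that all the approximations are built from one white noise. Under Assumption \ref{positive}, the convergence does not hold in probability. Indeed, since $\lambda_n^2\|T_{n,z_0,0}\|<1$, each single term of \eqref{X} has second moment $O(\lambda_n^2)$. A limit in probability would be a limit in $L^2(\Omega)$ with no chaos component of positive order. It would be constant, contrary to Theorem \ref{thm:properties}(b).
\end{remark}

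\section{Proofs of the properties of the limit.}
The limit does not depend on the scheme, so we use scheme (S) in this section. Then $R_n=\delta_0$, and $r=r'=0$ in \eqref{iso}. We fix $t\in(0,T]$ and $\phi$, and write $g=g_{t,\phi}$ and $y_0=\int(G_t*u_0)\phi\,\dd x$. By \eqref{replace},
$$Y_n:=y_0+X_n(w,g)\Longrightarrow\uu_t(\phi),$$
and the fourth moments of $Y_n$ are bounded.

The function $\hat U(z)=1/\Phi(z,0)$ is regularly varying at infinity with index $-\rho$. Karamata's Tauberian theorem \cite[Section 1.7]{BGT} gives
\begin{equation}\label{karamata}
U[0,s]\sim\frac{\hat U(1/s)}{\Gamma(1+\rho)}\ge cs^{1/50}\qquad\text{as }s\to0 .
\end{equation}

\subsection{Proof of Theorem \ref{thm:properties}.}
\begin{proof}
(a) For $g,g'\in C_c$, the $\dd a\,\dd y$-integral in \eqref{iso} is a bounded continuous function of $(\ell,x)$ which vanishes for $\ell\ge T$. Lemma \ref{lem:U} identifies the limit, and \eqref{two} extends the formula to $g_{t,\phi}$ and $g_{t',\phi'}$.

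(b) The partial sums of $X_n(w,g)$ converge in $L^2(\Omega)$ and are bounded in $L^4(\Omega)$, by the proof of Proposition \ref{prop:four}. So Wick's formula applies to the third moment, and all its terms are non-negative. We keep only the diagrams made of a bubble labelled $\{1,2\}$ followed by a bubble labelled $\{2,3\}$. With $b_i=a_i+\ell_i$, this gives
\begin{multline*}
\E X_n(w,g)^3\ge\int_{b_1<a_2} w(a_1,y_1-x_1)^2\,g(b_1,y_1)\,G^n_{a_2-b_1}(y_2-x_2-y_1)\\
\times w(a_2,y_2-x_2)\,g(b_2,y_2)^2\prod_{i=1,2}\dd a_i\,\dd y_i\,U_n(\dd\ell_i,\dd x_i).
\end{multline*}
By \eqref{karamata}, the set $O=\{\ell<t/10,\ |x|<L\}$ has $U(O)>0$ for some $L$. It is open in $[0,\infty)\times\R^d$, so $\liminf_nU_n(O)>0$. Restrict the integral to $a_1\in[t/10,t/5]$, $a_2\in[t/2,3t/5]$, $|y_i|\le1$ and $(\ell_i,x_i)\in O$. On this region every factor is bounded below, uniformly in $n$. Hence the limit of the third central moments is positive.

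(c) Choose $\lambda_\epsilon^{-2}=\int_0^\infty\|G_t*\psi_\epsilon\|_2^2\,\dd t$, which is a constant multiple of $\epsilon^{-\rho\alpha/\beta}$. Since
$$\int_0^\infty(1-e^{-t})\|G_t*\psi_\epsilon\|_2^2\,\dd t\to C_*\Gamma(1-\rho)/\rho\qquad\text{as }\epsilon\to0,$$
this choice is tuned to the stated value of $\kappa$. Let $u^\epsilon$ be the corresponding solution. By the scaling of $G$ and of white noise, $u^\epsilon_{ht}(h^{\beta/\alpha}x)$ solves \eqref{approx} with smoothing length $\epsilon'=\epsilon h^{-\beta/\alpha}$ and noise level $h^{-\rho/2}\lambda_\epsilon=\lambda_{\epsilon'}$. It therefore has the law of $u^{\epsilon'}$. Now let $\epsilon\to0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:sign}.}
For $V\in C_c((0,t)\times\R^d)$, put
$$v(V):=y_0+\sum_{k\ge1}\ \int\limits_{0<s_1<\dots<s_k<t}\!\!\! w(s_1,y_1)\prod_{i=1}^{k-1}G_{s_{i+1}-s_i}(y_{i+1}-y_i)\,g(s_k,y_k)\prod_{i=1}^kV(s_i,y_i)\,\dd s_i\,\dd y_i .$$
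This is the solution of \eqref{spde} with $\lambda\dot W$ replaced by $V$, tested against $\phi$ at time $t$. The $k$-th term is at most $\|u_0\|_\infty\|\phi\|_1\big(\int\|V(s,\cdot)\|_\infty\dd s\big)^k/k!$ in absolute value. The theorem is an immediate consequence of the next two lemmas.

A Cameron--Martin shift of the noise by $V/\lambda_n$ has unbounded cost as $n\to\infty$. In the first lemma we therefore tilt the measure by short pieces of the solution itself.

\begin{lemma}\label{lem:tilt}
If $\uu_t(\phi)\ge-M$ almost surely, then $v(V)\ge-M$ for every $V\in C_c((0,t)\times\R^d)$.
\end{lemma}

\begin{proof}
Let $\delta=t/(2N)$ and $J_j=((2j-1)\delta,2j\delta]$ for $1\le j\le N$. Put $m_n=\int_0^\delta U_n[0,s]\,\dd s$. Then $m_n\to m:=\int_0^\delta U[0,s]\,\dd s$, and $m\ge c\delta^{51/50}$ by \eqref{karamata}. All estimates below hold for $n$ large, depending on $\delta$, with constants independent of $\delta$. Define
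$$\xi_j=\frac{2\delta}{m_n}X_n(\one_{J_j},V\one_{J_j}),\qquad\tilde\xi_j=\xi_j\one_{\{|\xi_j|\le1/2\}}-\E\big[\xi_j\one_{\{|\xi_j|\le1/2\}}\big],\qquad Z_n=\prod_{j=1}^N(1+\tilde\xi_j).$$
The factors of $Z_n$ are independent, $0\le Z_n\le2^N$ and $\E Z_n=1$. The hypothesis and uniform integrability give $\E(Y_n+M)^-\to0$. Hence $\liminf_n\E[Z_nY_n]\ge-M$, and it suffices to prove
\begin{equation}\label{tiltlimit}
\lim_{N\to\infty}\limsup_{n\to\infty}\big|\E[Z_nY_n]-v(V)\big|=0 .
\end{equation}

\emph{Step 1: one interval.} Consider the bilinear form
$$\mathcal B_j(w',g')=\E\big[\xi_jX_n(w'\one_{J_j},g'\one_{J_j})\big],$$
and let $\tilde{\mathcal B}_j$ be defined in the same way with $\tilde\xi_j$. By \eqref{iso},
$$\mathcal B_j(w',g')=2\delta\iint w'(a,y-x)\,(Vg')(a+\ell,y)\,\dd y\,\dd\pi^n_j,\qquad\pi^n_j:=m_n^{-1}\one_{\{a,\,a+\ell\in J_j\}}\,\dd a\,U_n(\dd\ell,\dd x).$$
Since $\pi_j^n$ is a probability measure, $|\mathcal B_j(w',g')|\le C\delta\|w'\|_\infty\|g'\|_*$.

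Proposition \ref{prop:four} gives $\E\xi_j^4\le C\delta^{7/5-4/50}$. Therefore
$$\|\xi_j-\tilde\xi_j\|_{L^2(\Omega)}\le2(\E\xi_j^4)^{1/2}\le C\delta^{33/50}.$$
By \eqref{two}, the variable $X_n(w'\one_{J_j},g'\one_{J_j})$ has $L^2(\Omega)$ norm at most $C\delta^{1/2}\|w'\|_\infty\|g'\|_*$. So
\begin{equation}\label{BB}
|(\mathcal B_j-\tilde{\mathcal B}_j)(w',g')|\le C\delta^{8/7}\|w'\|_\infty\|g'\|_* .
\end{equation}

\emph{Step 2: removing the truncation.} Expand the product $Z_n$. The monomial $\tilde\xi_{j_1}\cdots\tilde\xi_{j_k}$ is orthogonal to all terms of $X_n(w,g)$, except those which visit each of $J_{j_1},\dots,J_{j_k}$ and no other time. Integrating out these intervals one after another, we find
\begin{gather*}
\E[Z_nY_n]=y_0+\sum_{k\ge1}\sum_{j_1<\dots<j_k}\tilde{\mathcal B}_{j_k}(w_k,g),\\
w_1=w,\qquad w_{i+1}(a,x)=\tilde{\mathcal B}_{j_i}\big(w_i,\,G^n_{a-\cdot}(x-\cdot)\big)\quad(a\in J_{j_{i+1}}).
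\end{gather*}
The kernel here has $L^2$ norm at most $C((j_{i+1}-j_i)\delta)^{-\theta/2}$. So the sum of the absolute values of the terms of order $k$ is at most $C^kc_k$, where
$$c_k=\int_{0<s_1<\dots<s_k<t}\prod_{i<k}(s_{i+1}-s_i)^{-\theta/2}\,\dd s\le\frac{C^k}{\Gamma\big(2+(k-1)(1-\theta/2)\big)} .$$
By \eqref{BB}, replacing every $\tilde{\mathcal B}_j$ by $\mathcal B_j$ changes the total by at most $\delta^{1/7}\sum_kkC^kc_k=O(\delta^{1/7})$.

\emph{Step 3: the limit.} After this replacement, the term of order $k$ is
$$\sum_{j_1<\dots<j_k}(2\delta)^k\int S^n_k\,\dd\pi^n_{j_1}\cdots\dd\pi^n_{j_k},$$
where, with $b_i=a_i+\ell_i$,
$$S_k^n=\int w(a_1,y_1-x_1)\prod_{i<k}G^n_{a_{i+1}-b_i}(y_{i+1}-x_{i+1}-y_i)\,g(b_k,y_k)\prod_{i\le k}V(b_i,y_i)\,\dd y_i .$$
Let $S_k$ be the same expression with $G$ in place of $G^n$. It is bounded by $C^k$, and it is continuous where $a_1>0$ and $a_{i+1}>b_i$ for all $i$. As $n\to\infty$, we have $S^n_k\to S_k$ uniformly on the relevant region, by \eqref{Gconv}. Moreover $\pi^n_j$ converges weakly to the measure $\pi_j$ defined with $m$ and $U$.

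We claim that $x\to0$ in $\pi_j$-probability as $\delta\to0$. By dominated convergence, $\Phi(z,\xi)-\Phi(z,0)\to0$ as $z\to\infty$, and so $\hat U(z,\xi)/\hat U(z)\to1$. Hence $x\to0$ in probability under $e^{-\ell/\delta}U/\hat U(1/\delta)$. By \eqref{karamata}, a constant multiple of this measure dominates the $(\ell,x)$-marginal of $\pi_j$. This proves the claim.

It follows that $\sum_{j_1<\dots<j_k}(2\delta)^k\pi_{j_1}\otimes\dots\otimes\pi_{j_k}$ converges weakly to Lebesgue measure on $\{0<a_1<\dots<a_k<t\}$, with all $\ell_i$ and $x_i$ equal to $0$. Its mass is at most $t^k/k!$. So the term of order $k$ converges to the $k$-th term of $v(V)$, and dominated convergence gives \eqref{tiltlimit}.
\end{proof}

\begin{lemma}\label{lem:negative}
If $\beta<1$ and Assumption \ref{positive} holds, then $\inf_Vv(V)=-\infty$.
\end{lemma}

\begin{proof}
Let $a=t/3$, let $\chi_1,\chi_2\in C_c(\R^d)$, and let $\gamma$ be a continuous probability density supported in $[0,1]$. For small $h>0$ take
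$$V_h(s,y)=\sum_{i=1,2}h^{-1}\gamma\big((s-ia)/h\big)\chi_i(y).$$
Convolution with $G_s$ is strongly continuous on $L^1$ for $s\ge0$, and it is the identity at $s=0$. As $h\to0$, a group of $k$ points near the time $ia$ therefore acts as multiplication by $\chi_i^k/k!$. Put $f_i=e^{\chi_i}-1$, and let $\langle\cdot,\cdot\rangle$ denote integration over $\R^d$. By dominated convergence,
\begin{multline*}
v(V_h)\to y_0+\langle f_1w(a,\cdot),G_{2a}*\phi\rangle+\langle f_2w(2a,\cdot),G_a*\phi\rangle\\
+\big\langle f_1w(a,\cdot),\,G_a*(f_2\,G_a*\phi)\big\rangle .
\end{multline*}
Here $f_1$ and $f_2$ can be any functions in $C_c$ with values greater than $-1$. Letting $f_2\to-1$ boundedly and pointwise, we obtain
$$\inf_Vv(V)\le y_0+\langle f_1w(a,\cdot),Q\rangle,\qquad Q:=(G_{2a}-G_a*G_a)*\phi .$$

The function $Q$ is continuous and integrable, and its integral is zero. Its Fourier transform is
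$$\big(E_\beta(-2^\beta x)-E_\beta(-x)^2\big)\hat\phi(\xi),\qquad x=\nu a^\beta|\xi|^\alpha .$$
The bracket equals $(2-2^\beta)x/\Gamma(1+\beta)+O(x^2)$, and $\hat\phi(0)>0$. Since $\beta<1$, the function $Q$ is not identically zero, so it is negative on some ball. Finally, $w(a,\cdot)>0$ everywhere. Taking $f_1\ge0$ supported in that ball and arbitrarily large completes the proof.
\end{proof}

\end{document}
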